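\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}

\title{The optimal binding function of ($P_5$, house)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A house is the complement of the five-vertex path $P_5$. In 1995, Fouquet, Giakoumakis, Maire and Thuillier proved that every ($P_5$, house)-free graph satisfies $\chi\le\binom{\omega+1}{2}$, and constructed such graphs with $\chi\ge\omega^{\gamma}$, where $\gamma=\log_2(5/2)=1.3219\ldots$. In this paper, we close the gap. We determine the largest chromatic number of a ($P_5$, house)-free graph with clique number $\omega$ exactly, for every $\omega$, and deduce that $\chi\le(4\omega^{\gamma}-1)/3$. We also solve the fractional version of the problem, and determine the order of the optimal binding function of every hereditary class that is closed under substitution and has finitely many imperfect prime members.
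\end{abstract}

\section{Introduction}

Throughout, graphs are finite, simple and nonempty. We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and call the complement of $P_5$ a \textit{house}. The chromatic number, fractional chromatic number and clique number of a graph $G$ are denoted by $\chi(G)$, $\chi^*(G)$ and $\omega(G)$. A graph is \textit{$(H_1,H_2)$-free} if none of its induced subgraphs is isomorphic to $H_1$ or $H_2$, and is \textit{perfect} if $\chi=\omega$ holds in all of its induced subgraphs.

A set $X\subsetneq V(G)$ with $|X|\ge2$ is \textit{homogeneous} if its vertices all have the same neighbors outside $X$. A graph without homogeneous sets is \textit{prime}; in particular, so is every graph on two vertices. Let $P$ be a graph on $v_1,\ldots,v_p$, and let $G_1,\ldots,G_p$ be graphs. We obtain $P(G_1,\ldots,G_p)$ from disjoint copies of $G_1,\ldots,G_p$ by adding all edges between $G_i$ and $G_j$ whenever $v_iv_j\in E(P)$. A class of graphs is \textit{closed under substitution} if it contains $P(G_1,\ldots,G_p)$ whenever it contains $P,G_1,\ldots,G_p$.

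For a hereditary class ${\cal G}$, let
\[
f_{\cal G}(n)=\sup\{\chi(G): G\in{\cal G},\ \omega(G)\le n\}.
\]
When all these values are finite, ${\cal G}$ is \textit{$\chi$-bounded} and $f_{\cal G}$ is its \textit{optimal binding function}. Gy\'arf\'as \cite{G1987} proposed to find this function, or at least its order of magnitude, for natural classes, among them classes closed under complementation (see \cite{SR2019,SS2020} for surveys). He proved that $P_5$-free graphs are $\chi$-bounded. Nguyen \cite{N2025} recently obtained a polynomial bound for them, and a quadratic bound for $(P_5,C_5)$-free graphs is given in \cite{Q2026}.

For several small forests $F$, the $(F,\overline F)$-free graphs have a linear binding function. They satisfy $\chi\le\omega+1$ if $F=2K_2$ \cite{BHPT1993}, $\chi\le\lceil5\omega/4\rceil$ if $F=P_4\cup K_1$ \cite{KM2018}, and $\chi\le2\omega$ if $F$ is the fork \cite{CCS2020}. The case $F=P_5$ is different. Let
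\[
\gamma=\log_2(5/2)=1.3219\ldots.
\]
Fouquet {\em et al.} \cite{FGMT1995} proved that ($P_5$, house)-free graphs satisfy $\chi\le\binom{\omega+1}{2}$. By repeatedly substituting $C_5$ into itself, they also obtained such graphs with arbitrarily large clique number and $\chi\ge\omega^\gamma$. Since then, a full structure theorem \cite{CELMMP2017} and a polynomial-time coloring algorithm \cite{HL2015} have been found for this class, but to our knowledge neither exponent has been improved. This leaves the following case of Gy\'arf\'as' problem.

\begin{problem}\label{prob}
Determine the optimal binding function of ($P_5$, house)-free graphs, or its order of magnitude.
\end{problem}

In this paper, we solve Problem~\ref{prob} exactly. Define $f(1)=1$ and
\begin{equation}\label{eqa-f}
f(n)=\max_{1\le x\le n/2}\Big(f(n-x)+\Big\lceil\frac{3f(x)}{2}\Big\rceil\Big)\qquad(n\ge2),
\end{equation}
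where $x$ runs over integers. The first values are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccccccc}
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
$f(n)$&1&3&5&8&10&13&16&20&22&25&28&33&36\\
$\binom{n+1}{2}$&1&3&6&10&15&21&28&36&45&55&66&78&91
\end{tabular}
\caption{The function $f$ and the bound of \cite{FGMT1995}.}
\label{tab}
\end{table}

\begin{theorem}\label{exact}
For every positive integer $n$, the largest chromatic number of a ($P_5$, house)-free graph with clique number $n$ is $f(n)$.
\end{theorem}

\begin{theorem}\label{growth}
For every positive integer $n$, $n^\gamma\le f(n)\le(4n^\gamma-1)/3$.
\end{theorem}

So the construction of Fouquet {\em et al.} has the right order of magnitude.

\begin{corollary}
Every ($P_5$, house)-free graph $G$ satisfies $\chi(G)\le(4\omega(G)^\gamma-1)/3$. The exponent $\gamma$ is best possible, and equality is attained for clique numbers $1$, $2$ and $4$.
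\end{corollary}

For fractional colorings, the answer has a closed form. Let $s(i)$ be the number of ones in the binary expansion of $i$.

\begin{theorem}\label{fractional}
For every positive integer $n$, the largest fractional chromatic number of a ($P_5$, house)-free graph with clique number $n$ is $\sum_{i=0}^{n-1}(3/2)^{s(i)}$.
\end{theorem}

The only structural fact that we need is a theorem of Fouquet \cite{F1993}, by which $C_5$ is the only imperfect prime ($P_5$, house)-free graph. Our last result allows any finite set of imperfect prime graphs. Chudnovsky {\em et al.} \cite{CPST2013} proved that substitution preserves the existence of a polynomial binding function, possibly with a larger degree. In the following setting we find the exact degree. Here $c(P)\ge1$ is a real number, defined in Section~\ref{sec4}, that is determined by finitely many weightings of $P$. For example, $c(C_5)=\gamma$.

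\begin{theorem}\label{general}
Let ${\cal G}$ be a hereditary class closed under substitution. Suppose that ${\cal G}$ contains an imperfect prime graph, and that every such graph in ${\cal G}$ has at most $r$ vertices. Let $c$ be the maximum of $c(P)$ over these graphs $P$. Then there is a constant $A>0$ such that, for all $n\ge1$,
\[
An^c\le f_{\cal G}(n)\le(r+1)n^c-r.
\]
\end{theorem}

Theorem~\ref{general} applies, for instance, to the graphs of modular-width at most $r$, for each $r\ge5$.

Our proofs replace homogeneous sets by weighted vertices. This is a standard device: it was used for perfect divisibility by Chudnovsky and Sivaraman \cite{CS2019}, and for optimal binding functions of other classes of $P_5$-free graphs by Brause, Gei{\ss}er and Schiermeyer \cite{BGS2022}. The idea of raising weights to a fixed power, so that an inequality survives substitution, appears in work on the Erd\H{o}s--Hajnal conjecture under the name of narrowness; see Chudnovsky and Zwols \cite{CZ2012}. The number $c(P)$ is an analogue for colorings.

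In Section~\ref{sec2}, we collect the facts on weighted colorings that we need. Theorems~\ref{exact} and \ref{growth} are proved in Section~\ref{sec3}, and Theorems~\ref{fractional} and \ref{general} in Section~\ref{sec4}.

\section{Substitutions and weighted colorings}\label{sec2}

Let $P$ be a graph and $b$ a nonnegative real function on $V(P)$. We write $b(X)=\sum_{v\in X}b(v)$, and let $\omega_b(P)$ be the maximum of $b(K)$ over the cliques $K$ of $P$. If $b$ is integral, then $\chi_b(P)$ is the least number of colors with which each vertex $v$ can be given a set of $b(v)$ colors so that adjacent vertices receive disjoint sets.

We let $\chi_b^*(P)$ be the minimum of $\sum_S x_S$, where $S$ runs over the stable sets of $P$, subject to $x_S\ge0$ and $\sum_{S\ni v}x_S\ge b(v)$ for each $v$. Thus $\chi^*$ is the case $b\equiv1$. Let $Y(P)$ be the set of nonnegative functions $y$ on $V(P)$ with $y(S)\le1$ for every stable set $S$. By linear programming duality,
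\begin{equation}\label{eqa-dual}
\chi_b^*(P)=\max_{y\in Y(P)}\sum_{v\in V(P)}y(v)b(v).
\end{equation}
A basic optimal solution $(x_S)$ has at most $|V(P)|$ nonzero entries. Rounding them up, we have, for integral $b$,
\begin{equation}\label{eqa-round}
\chi_b^*(P)\le\chi_b(P)\le\chi_b^*(P)+|V(P)|.
\end{equation}

We quote two results.

\begin{lemma}[\cite{L1972}]\label{lem-perfect}
If $P$ is perfect, then $\chi_b(P)=\omega_b(P)$ for every nonnegative integral function $b$.
\end{lemma}

\begin{lemma}[\cite{F1993}; see also \cite{CELMMP2017}]\label{lem-Fouquet}
A ($P_5$, house)-free graph with an induced $C_5$ either is isomorphic to $C_5$ or has a homogeneous set.
\end{lemma}

An induced cycle of length at least six contains an induced $P_5$, and its complement contains an induced house. So Lemma~\ref{lem-Fouquet} and the strong perfect graph theorem \cite{CRST2006} give the following.

\begin{corollary}\label{co-prime}
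Every prime ($P_5$, house)-free graph is perfect or isomorphic to $C_5$.
\end{corollary}

The next three lemmas are also known (see \cite{Ga1967} for the first and \cite{NS2001} for the third). We include their short proofs.

\begin{lemma}\label{lem-decomp}
Every graph $G$ with at least two vertices can be written as $P(G_1,\ldots,G_p)$, where $p\ge2$ and $P$ is prime and isomorphic to an induced subgraph of $G$.
\end{lemma}
\begin{proof}
Since $G=G(K_1,\ldots,K_1)$, we may write $G=P(G_1,\ldots,G_p)$ with $p\ge2$ as small as possible. If $P$ had a homogeneous set $X$, then merging the parts $G_i$ with $v_i\in X$ would give such an expression with fewer parts. Hence $P$ is prime. Choosing one vertex in each part gives an induced copy of $P$.
\end{proof}

\begin{lemma}\label{lem-subst}
Let $G=P(G_1,\ldots,G_p)$. Put $h(v_i)=\omega(G_i)$, $b(v_i)=\chi(G_i)$ and $b^*(v_i)=\chi^*(G_i)$. Then $\omega(G)=\omega_h(P)$, $\chi(G)=\chi_b(P)$ and $\chi^*(G)=\chi^*_{b^*}(P)$.
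\end{lemma}
\begin{proof}
The cliques of $G$ are obtained by choosing a clique of $P$ and a clique in each corresponding part. This gives the first equality. A coloring of $G$ uses at least $\chi(G_i)$ colors on $G_i$, and disjoint sets of colors on adjacent parts. Conversely, any such sets of colors yield a coloring of $G$. This gives the second.

Let $z$ be a nonnegative function on $V(G)$, and let $y(v_i)$ be the largest value of $z(S)$ over the stable sets $S$ of $G_i$. Then $z\in Y(G)$ if and only if $y\in Y(P)$. For a given value of $y(v_i)$, the largest possible value of $z(V(G_i))$ is $y(v_i)\chi^*(G_i)$. The third equality now follows from (\ref{eqa-dual}).
\end{proof}

\begin{lemma}\label{lem-C5}
For every nonnegative integral function $b$ on $V=V(C_5)$,
\[
\chi_b(C_5)=\max\{\omega_b(C_5),\lceil b(V)/2\rceil\}.
\]
\end{lemma}
\begin{proof}
Let $k$ be the right-hand side, which we may suppose to be positive. Each color is used on at most two vertices, and on at most one end of each edge, so $\chi_b(C_5)\ge k$.

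Let $b_1,\ldots,b_5$ be the weights in cyclic order, with subscripts modulo $5$. The integers $k-b_i-b_{i+1}$ are nonnegative, and their sum is $5k-2b(V)\ge2k-b(V)\ge0$. So there are integers $d_i$ with $0\le d_i\le k-b_i-b_{i+1}$ and $\sum_i d_i=2k-b(V)$. In the cyclic group $\mathbb Z_k$, lay down consecutive intervals of lengths $b_1,d_1,b_2,d_2,\ldots,b_5,d_5$. Their total length is $2k$, so the last one ends immediately before the first one begins. Give the $i$th vertex the interval corresponding to $b_i$. Since $b_i+d_i+b_{i+1}\le k$ for all five values of $i$, adjacent vertices receive disjoint intervals.
\end{proof}

Applying Lemmas~\ref{lem-perfect} and \ref{lem-C5} to large integral multiples of $b$, and using (\ref{eqa-round}), we obtain their fractional forms.

\begin{corollary}\label{co-frac}
Let $b$ be a nonnegative rational function on $V(P)$. Then $\chi_b^*(P)=\omega_b(P)$ if $P$ is perfect, and $\chi_b^*(P)=\max\{\omega_b(P),b(V(P))/2\}$ if $P=C_5$.
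\end{corollary}

Finally, a prime induced subgraph of $P(G_1,\ldots,G_p)$ either lies in one part or meets each part in at most one vertex. As $P_5$ and the house are prime, it follows that
\begin{equation}\label{eqa-closed}
\mbox{the class of ($P_5$, house)-free graphs is closed under substitution.}
\end{equation}

\section{Proof of Theorems~\ref{exact} and \ref{growth}}\label{sec3}

We call a positive real function $\varphi$ on the positive integers \textit{admissible} if
\begin{equation}\label{eqa-adm}
\varphi(a)+\tfrac32\varphi(x)\le\varphi(a+x)\quad\mbox{whenever $a\ge x\ge1$.}
\end{equation}
An admissible function is increasing and superadditive. By (\ref{eqa-f}), $f$ is admissible. The following lemma shows that (\ref{eqa-adm}), which involves only two weights, controls every weighting of $C_5$.

\begin{lemma}\label{lem-key}
Let $\varphi$ be admissible, let $h$ be a positive integral function on $V(P)$, and let $n=\omega_h(P)$. Suppose that $0\le b(v)\le\varphi(h(v))$ for each $v\in V(P)$. Then $\omega_b(P)\le\varphi(n)$. If $P=C_5$, then also $b(V(P))\le2\varphi(n)$.
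\end{lemma}
\begin{proof}
For each nonempty clique $K$ of $P$, we have $b(K)\le\sum_{v\in K}\varphi(h(v))\le\varphi(h(K))\le\varphi(n)$.

Now let $P=C_5$, and let $h_1,\ldots,h_5$ be the values of $h$ in cyclic order, where $h_1$ is the smallest. For $i\in\{2,4\}$, put $a=\max\{h_i,h_{i+1}\}$ and $x=\min\{h_i,h_{i+1}\}$. Since $h_1\le x$ and $a+x\le n$,
\[
\varphi(h_i)+\varphi(h_{i+1})+\tfrac12\varphi(h_1)\le\varphi(a)+\tfrac32\varphi(x)\le\varphi(a+x)\le\varphi(n).
\]
Adding the inequalities for $i=2$ and $i=4$ gives $\sum_{i=1}^5\varphi(h_i)\le2\varphi(n)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{exact}}: We first show, by induction on $|V(G)|$, that
\begin{equation}\label{eqa-upper}
\chi(G)\le f(\omega(G))\quad\mbox{for every ($P_5$, house)-free graph $G$.}
\end{equation}
This is clear for $K_1$. Let $|V(G)|\ge2$ and $n=\omega(G)$. Write $G=P(G_1,\ldots,G_p)$ as in Lemma~\ref{lem-decomp}, and define $h$ and $b$ as in Lemma~\ref{lem-subst}. Then $n=\omega_h(P)$ and $\chi(G)=\chi_b(P)$. By induction, $b(v)\le f(h(v))$ for each $v\in V(P)$, and so $\omega_b(P)\le f(n)$ by Lemma~\ref{lem-key}.

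If $P$ is perfect, then we are done by Lemma~\ref{lem-perfect}. Otherwise $P=C_5$ by Corollary~\ref{co-prime}, and Lemma~\ref{lem-key} gives $b(V(P))\le2f(n)$. Since $f(n)$ is an integer, $\lceil b(V(P))/2\rceil\le f(n)$, and thus $\chi_b(P)\le f(n)$ by Lemma~\ref{lem-C5}. Hence (\ref{eqa-upper}) holds.

Next, we construct ($P_5$, house)-free graphs $F_n$ with $\omega(F_n)=n$ and $\chi(F_n)=f(n)$. Let $F_1=K_1$. For $n\ge2$, choose $x$ attaining the maximum in (\ref{eqa-f}), and let
\[
F_n=C_5(F_x,F_{n-x},F_x,F_{n-x},F_x),
\]
where the parts are listed in cyclic order. By (\ref{eqa-closed}), $F_n$ is ($P_5$, house)-free. By Lemmas~\ref{lem-subst} and \ref{lem-C5}, $\omega(F_n)=\max\{n,2x\}=n$ and
\[
\chi(F_n)\ge\Big\lceil\frac{2f(n-x)+3f(x)}{2}\Big\rceil=f(n).
\]
Equality holds by (\ref{eqa-upper}), and Theorem~\ref{exact} follows. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{growth}}: The function $t\mapsto(1-t)^\gamma+\frac32t^\gamma$ is convex on $[0,\frac12]$. Since $2^\gamma=\frac52$, it equals $1$ at both ends of this interval. Taking $t=x/n$, we have
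\begin{equation}\label{eqa-convex}
(n-x)^\gamma+\tfrac32x^\gamma\le n^\gamma\quad\mbox{for $0\le x\le n/2$.}
\end{equation}

We prove the upper bound by induction on $n$. It holds for $n=1$. For $n\ge2$, let $x$ attain the maximum in (\ref{eqa-f}). Since $f(x)$ is an integer, the induction hypothesis and (\ref{eqa-convex}) give
\begin{align*}
f(n)&\le f(n-x)+\frac32f(x)+\frac12\\
&\le\frac{4(n-x)^\gamma-1}{3}+\frac{4x^\gamma-1}{2}+\frac12\\
&=\frac43\Big((n-x)^\gamma+\frac32x^\gamma\Big)-\frac13\le\frac{4n^\gamma-1}{3}.
\end{align*}

For the lower bound, note that $\gamma<4/3$, because $(5/2)^3<2^4$. Table~\ref{tab} shows that $f(n)^3\ge n^4$ for $1\le n\le6$. It therefore suffices to prove that
\begin{equation}\label{eqa-lower}
f(n)\ge(n+1)^\gamma\quad\mbox{for all $n\ge7$.}
\end{equation}
For $7\le n\le13$, Table~\ref{tab} shows that $f(n)^3\ge(n+1)^4$. Let $n\ge14$ and $m=\lfloor n/2\rfloor\ge7$. Since $f$ is admissible, we have by induction that
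\[
f(n)\ge f(2m)\ge\tfrac52f(m)\ge\tfrac52(m+1)^\gamma=(2m+2)^\gamma\ge(n+1)^\gamma.
\]
Hence (\ref{eqa-lower}) holds, and Theorem~\ref{growth} follows. \qed

\section{Proof of Theorems~\ref{fractional} and \ref{general}}\label{sec4}

Let $g(n)=\sum_{i=0}^{n-1}(3/2)^{s(i)}$, with $g(0)=0$. For a nonnegative integer $n$, write $n^+=\lceil n/2\rceil$ and $n^-=\lfloor n/2\rfloor$. Separating the even and the odd values of $i$, we see that
\begin{equation}\label{eqa-g}
g(n)=g(n^+)+\tfrac32g(n^-).
\end{equation}
Digit sums of this kind are classical in the study of divide-and-conquer recurrences (see \cite{HJT2024}). We prove the one inequality that we need.

\begin{lemma}\label{lem-g}
The function $g$ is admissible.
\end{lemma}
\begin{proof}
We show by induction on $a+x$ that $g(a)+\frac32g(x)\le g(a+x)$ whenever $a\ge x\ge0$. Equality holds if $x=0$, and by (\ref{eqa-g}) also if $a=x$. So let $a>x\ge1$. Then $a^+\ge a^-\ge x^+\ge x^-$, and by (\ref{eqa-g}),
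\begin{equation}\label{eqa-split}
g(a)+\tfrac32g(x)=\big(g(a^+)+\tfrac32g(x^+)\big)+\tfrac32\big(g(a^-)+\tfrac32g(x^-)\big).
\end{equation}

Suppose first that $a$ or $x$ is even. Then $a^++x^+=(a+x)^+$ and $a^-+x^-=(a+x)^-$. By induction and (\ref{eqa-g}), the right-hand side of (\ref{eqa-split}) is at most $g(a+x)$.

Suppose now that both are odd, and let $m=(a+x)/2$. Exchanging $x^+$ and $x^-$ does not decrease the right-hand side of (\ref{eqa-split}), since $g(x^+)\ge g(x^-)$. As $a^++x^-=a^-+x^+=m$, induction shows that the new expression is at most $\frac52g(m)=g(a+x)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{fractional}}: Let $G$ be ($P_5$, house)-free with $\omega(G)=n$. We show that $\chi^*(G)\le g(n)$ by induction on $|V(G)|$, the case $G=K_1$ being clear. Write $G=P(G_1,\ldots,G_p)$ as in Lemma~\ref{lem-decomp}, and define $h$ and $b^*$ as in Lemma~\ref{lem-subst}. The function $b^*$ is rational, and $b^*(v)\le g(h(v))$ for each $v$ by induction. By Lemmas~\ref{lem-key} and \ref{lem-g}, $\omega_{b^*}(P)\le g(n)$, and $b^*(V(P))\le2g(n)$ if $P=C_5$. Corollaries~\ref{co-prime} and \ref{co-frac} now give $\chi^*(G)=\chi^*_{b^*}(P)\le g(n)$.

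For the reverse inequality, let $H_1=K_1$, and for $n\ge2$ let
\[
H_n=C_5(H_{n^-},H_{n^+},H_{n^-},H_{n^+},H_{n^-}).
\]
By (\ref{eqa-closed}), Lemma~\ref{lem-subst}, Corollary~\ref{co-frac} and induction, $H_n$ is ($P_5$, house)-free, $\omega(H_n)=n$, and $\chi^*(H_n)\ge g(n^+)+\frac32g(n^-)=g(n)$. \qed

\medskip

We turn to Theorem~\ref{general}. For a graph $P$, let $Q(P)$ be the polytope of nonnegative functions $h$ on $V(P)$ with $\omega_h(P)\le1$. We write $h^t$ for the function $v\mapsto h(v)^t$. Let $c(P)$ be the least real number $t\ge1$ such that
\begin{equation}\label{eqa-c}
\chi^*_{h^t}(P)\le1\quad\mbox{for every $h\in Q(P)$.}
\end{equation}

\begin{lemma}\label{lem-c}
The number $c(P)$ exists, and {\em (\ref{eqa-c})} holds for all $t\ge c(P)$. If $c=c(P)>1$, then there are an induced subgraph $R$ of $P$ and a function $h\in Q(R)$ with $0<h<1$ such that $\chi^*_{h^c}(R)=1$.
\end{lemma}
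\begin{proof}
For $t\ge1$, the function $h\mapsto\chi^*_{h^t}(P)$ is a maximum of convex functions by (\ref{eqa-dual}). So it suffices to check (\ref{eqa-c}) at the finitely many extreme points of $Q(P)$.

For an extreme point $h$, let $R_h$ be the subgraph induced by the vertices $v$ with $0<h(v)<1$, and put $L_h(t)=\chi^*_{h^t}(R_h)$. If there are no such vertices, put $L_h(t)=0$. A vertex with $h(v)=1$ has only neighbors of weight zero. Hence $\chi^*_{h^t}(P)\le1$ if and only if $L_h(t)\le1$.

Thus (\ref{eqa-c}) is equivalent to $L(t)\le1$, where $L$ is the maximum of the functions $L_h$. By (\ref{eqa-dual}), $L$ is continuous and nonincreasing, and tends to $0$ as $t\to\infty$. This gives the first statement. If $c>1$, then $L(c)=1$, and we take $R=R_h$ for an extreme point $h$ with $L_h(c)=1$.
\end{proof}

For example, the only nonintegral extreme point of $Q(C_5)$ is the constant function $\frac12$. So $L(t)=\frac52\cdot2^{-t}$ and $c(C_5)=\gamma$.

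Each substitution may cause a rounding error, by (\ref{eqa-round}). The next lemma lets us absorb these errors. Its proof is the weighted form of an argument of Hajnal \cite{H1965}.

\begin{lemma}\label{lem-two}
Let $P$ have no isolated vertex, let $b$ be positive on $V(P)$, and let $y$ attain the maximum in {\em (\ref{eqa-dual})}. Then $y(V(P))\ge2$.
\end{lemma}
\begin{proof}
Let $S_1,\ldots,S_m$ be the stable sets $S$ with $y(S)=1$. Every vertex lies in one of them, as otherwise we could increase its $y$-value. Since every vertex has a neighbor, no vertex lies in all of them. Put $I_j=S_1\cap\cdots\cap S_j$ and $U_j=S_1\cup\cdots\cup S_j$.

\begin{claim}\label{cl-mono}
$y(I_{j+1})+y(U_{j+1})\ge y(I_j)+y(U_j)$ for $1\le j<m$.
\end{claim}

Indeed, no vertex of $I_j$ has a neighbor in $U_j$. So the disjoint union of $I_j\setminus S_{j+1}$ and $S_{j+1}\cap U_j$ is stable, and has weight at most $1=y(S_{j+1})$. Therefore $y(I_j\setminus S_{j+1})\le y(S_{j+1}\setminus U_j)$, which is Claim~\ref{cl-mono}.

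It follows that $y(V(P))=y(I_m)+y(U_m)\ge2y(S_1)=2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{general}}: Let $\varphi(n)=(r+1)n^c-r$. Then $\varphi(1)=1$, and $\varphi$ is increasing and superadditive. We first show, by induction on $|V(G)|$, that
\begin{equation}\label{eqa-gen-upper}
\chi(G)\le\varphi(\omega(G))\quad\mbox{for every $G\in{\cal G}$.}
\end{equation}
Let $|V(G)|\ge2$ and $n=\omega(G)$. Write $G=P(G_1,\ldots,G_p)$ as in Lemma~\ref{lem-decomp}, and define $h$ and $b$ as in Lemma~\ref{lem-subst}. By induction, $b(v)\le\varphi(h(v))$ for each $v$. If $P$ is perfect, then $\chi(G)=\omega_b(P)\le\varphi(n)$ by Lemma~\ref{lem-perfect} and superadditivity.

Suppose that $P$ is imperfect. Then $5\le p\le r$, and $P$ has no isolated vertex since it is prime. Let $y$ attain the maximum in (\ref{eqa-dual}). As $h/n\in Q(P)$ and $c\ge c(P)$, Lemma~\ref{lem-c} and (\ref{eqa-dual}) give $\sum_v y(v)h(v)^c\le n^c$. By (\ref{eqa-round}) and Lemma~\ref{lem-two},
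\begin{align*}
\chi(G)=\chi_b(P)&\le r+\sum_v y(v)\big((r+1)h(v)^c-r\big)\\
&\le r+(r+1)n^c-2r=\varphi(n).
\end{align*}
Hence (\ref{eqa-gen-upper}) holds. In particular, each $f_{\cal G}(n)$ is finite and is attained by a graph of ${\cal G}$.

It remains to prove the lower bound. The class ${\cal G}$ contains $K_2$, and hence all complete graphs, so we may suppose that $c>1$. By Lemma~\ref{lem-c} and (\ref{eqa-dual}), there are $R\in{\cal G}$, $h\in Q(R)$ with $0<h<1$, and $y\in Y(R)$ such that $\sum_v y(v)h(v)^c=1$. Choose a positive integer $B$ with $Bh(v)\ge1$ and $B(1-h(v))\ge1$ for every $v\in V(R)$, and let $A=(2B)^{-c}$. We show by induction that
\begin{equation}\label{eqa-gen-lower}
f_{\cal G}(n)\ge A(n+B)^c\quad\mbox{for all $n\ge1$.}
\end{equation}
For $n\le B$, the right-hand side is at most $1$. Let $n>B$, and put $n_v=\lfloor h(v)n\rfloor$ for $v\in V(R)$. Then $1\le n_v<n$ and
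\[
n_v+B\ge h(v)n-1+B\ge h(v)(n+B).
\]
Substitute for each vertex $v$ of $R$ a graph of ${\cal G}$ with clique number at most $n_v$ and chromatic number $f_{\cal G}(n_v)$. The resulting graph belongs to ${\cal G}$, and has clique number at most $n$ because $h\in Q(R)$. By Lemma~\ref{lem-subst}, (\ref{eqa-dual}), (\ref{eqa-round}) and induction,
\[
f_{\cal G}(n)\ge\sum_v y(v)f_{\cal G}(n_v)\ge A(n+B)^c\sum_v y(v)h(v)^c=A(n+B)^c.
\]
Hence (\ref{eqa-gen-lower}) holds, and Theorem~\ref{general} follows. \qed

\end{document}
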